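# Minimal constituents of Foulkes characters from one antisymmetrizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paget and Wildon described the dominance-minimal constituents of Foulkes characters in terms of set families. We prove their theorem in under a page by asking which set partitions survive a column antisymmetrizer. The only result quoted is that rational representations of the symmetric group are direct sums of Specht modules. The same argument gives the multiplicities and the integral basis of homomorphisms. A short count of transpositions then gives an identity from which their theorem on closed families follows.

## 1. Results and context

### 1.1 Statements

Fix $m,n\ge1$, and let $G=S_{mn}$ act on the right on a set $\Omega$ of $mn$ points. Let $H_{\mathbb Z}$ be the integral permutation module on the set partitions of $\Omega$ into $n$ blocks of size $m$. Put $H=H_{\mathbb Z}\otimes\mathbb Q$. Its character is the *Foulkes character* $\phi^{(m^n)}$.

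Partitions of $mn$ are ordered by dominance $\unlhd$, and $\lambda'$ is the conjugate of $\lambda$. A constituent $\chi^\lambda$ of a character is *minimal* if no $\chi^\mu$ with $\mu\lhd\lambda$ is a constituent.

A *family* is a set of $n$ distinct $m$-subsets of $\{1,2,\dots\}$. It has *type* $\lambda$ if each $i$ lies in exactly $\lambda'_i$ of its members. A family of type $\lambda$ is *minimal* if no family has type $\mu\lhd\lambda$.

The main theorem of [PW11] is the following.

**Theorem A** ([PW11, Theorem 2.6]).

1. *If $m$ is even, then $\chi^{(m^n)}$ is the unique minimal constituent of $\phi^{(m^n)}$.*
2. *If $m$ is odd, then $\chi^\lambda$ is a minimal constituent of $\phi^{(m^n)}$ if and only if there is a minimal family of type $\lambda$.*

For each $\lambda$, fix a tableau $t_\lambda$ of shape $\lambda$ filled with the points of $\Omega$. When $\lambda$ is understood, the *colour* of a point is the number of its column in $t_\lambda$. Thus $\lambda_i'$ points have colour $i$. Let $C_\lambda$ be the group of colour-preserving permutations, and put
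$$b_\lambda=\sum_{\tau\in C_\lambda}\operatorname{sgn}(\tau)\,\tau .$$

Let $M^\lambda$ be the rational permutation module on $\lambda$-tabloids (tableaux with unordered rows), and let $e_\lambda=\{t_\lambda\}b_\lambda\in M^\lambda$. The rational and integral Specht modules are $S^\lambda=e_\lambda\mathbb QG$ and $S^\lambda_{\mathbb Z}=e_\lambda\mathbb ZG$.

We use one fact from representation theory: *the $S^\lambda$ are absolutely irreducible and pairwise non-isomorphic, and every finite-dimensional $\mathbb QG$-module is a direct sum of copies of them* ([J, Theorem 4.12] and Maschke's theorem). The character of $S^\lambda$ is $\chi^\lambda$.

Given a family $P$ of type $\lambda$, hand out the points of colour $i$, one each, to the members of $P$ containing $i$. This produces a set partition $u_P$ whose blocks have the members of $P$ as their colour sets. Put $v_P=u_Pb_\lambda$. Handing out the points differently changes $v_P$ at most by a sign. Let
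$$f_P:S^\lambda_{\mathbb Z}\to H_{\mathbb Z}$$
denote the homomorphism with $e_\lambda f_P=v_P$, if one exists. These are the maps of [PW11, §3.2].

**Theorem B.** *Let $\chi^\lambda$ be a minimal constituent of $\phi^{(m^n)}$. If $m$ is even, its multiplicity is $1$. If $m$ is odd, its multiplicity is the number of families of type $\lambda$. In that case $f_P$ exists for each such family $P$, and these maps form a $\mathbb Z$-basis of $\operatorname{Hom}_{\mathbb ZG}(S^\lambda_{\mathbb Z},H_{\mathbb Z})$.*

For sets $X=\{x_1<\dots<x_m\}$ and $Y=\{y_1<\dots<y_m\}$, write $X\preceq Y$ if $x_k\le y_k$ for all $k$. A family $P$ is *closed* if $X\preceq Y\in P$ implies $X\in P$.

**Theorem C.** *Let $m$ be odd and let $P$ be a family of type $\lambda$. Then $f_P$ exists if and only if $P$ is closed, and it is then injective. In particular, the families in Theorem B are closed.*

Together, Theorems B and C contain [PW11, Theorems 2.5 and 2.7].

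### 1.2 Previous proofs

There are two known routes to Theorem A.

**Through Garnir relations.** The proof in [PW11] shows that minimal families are closed, and then constructs $f_P$ for closed $P$ by checking the Garnir relations with a delicate cancellation. The even case is treated separately, using Young's rule. Paget and Wildon shortened and generalized this argument in [PW16], still using the Garnir presentation, and extended the result to all plethysms of Schur functions in [PW19].

**Through plethysm.** As noted in [PW16], an earlier result of Klivans and Reiner [KR, Proposition 5.10] is equivalent to the odd case. It concerns the plethysm $e_n[e_m]$ and uses highest-weight theory. De Boeck, Paget and Wildon [dBPW, Theorem 1.5] gave a highest-weight proof for all plethysms of Schur functions, with multiplicities. See also [FI, §5].

The shortest earlier proof that I know is the symmetric-function form of this argument, as in Bessenrodt, Bowman and Paget [BBP, §2.4]. To reach Theorem A it needs five steps:

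1. The Frobenius characteristic map sends $\chi^\lambda$ to the Schur function $s_\lambda$.
2. It sends induction from wreath products to plethysm, so $\phi^{(m^n)}\mapsto h_n[h_m]$.
3. The involution $\omega$ sends $s_\lambda$ to $s_{\lambda'}$. It sends $h_n[h_m]$ to $e_n[e_m]$ for odd $m$, and to $h_n[e_m]$ for even $m$.
4. The monomials of these plethysms count collections of $m$-sets.
5. Schur functions are triangular in the monomial basis.

### 1.3 What is new

**A direct proof of Theorems A and B.** The proof in §2 eliminates steps 1–3, which carry most of the theory, and puts nothing in their place. The counterparts of steps 4 and 5 are a parity check and a pigeonhole count, both proved in full. The proof also uses no Garnir relations, closed families or Young's rule, and one lemma handles both parities of $m$. Since it works inside $H$, it yields the integral basis of Theorem B, which a character calculation does not supply.

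The simplification lies in the route, and the ingredients are old. The pigeonhole count and the first assertion of Lemma 3 are classical [J, §§3–4]. The "only if" half of Lemma 2 appears in the proof of [PW11, Proposition 5.2]. The point is that its equally easy converse finishes the proof, so that neither a homomorphism nor a passage to plethysm has to be constructed.

**An identity that proves Theorem C.** Proposition 5 relates the failure of $v_P$ to generate a copy of $S^\lambda$ exactly to the number of ways in which $P$ fails to be closed. I have not seen this identity, or its consequence Corollary 6, in the literature. The correspondence between closed families and highest-weight vectors is known [KR], so for Theorem C only the proof is claimed as new.

## 2. Proof of Theorem A

Let $u$ be a basis element of a permutation module for $G$. Then
$$ub_\lambda\ne0\iff\text{no odd element of }C_\lambda\text{ fixes }u. \tag{1}$$
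Indeed, if an odd $\tau\in C_\lambda$ fixes $u$, then $ub_\lambda=u\tau b_\lambda=-ub_\lambda$. Otherwise the coefficient of $u$ in $ub_\lambda$ is the order of its stabilizer in $C_\lambda$. We say that $u$ *survives* if $ub_\lambda\neq0$.

We apply (1) first to tabloids and then to set partitions.

**Lemma 1.** *If $S^\mu b_\lambda\ne0$, then $\mu\unlhd\lambda$. Consequently, the minimal constituents of a finite-dimensional $\mathbb QG$-module $V$ are labelled by the minimal $\lambda$ such that $Vb_\lambda\ne0$.*

*Proof.* If $S^\mu b_\lambda\neq0$, then some $\mu$-tabloid survives. By (1), none of its rows contains two points of the same colour. Counting the points in its first $k$ rows by colour gives
$$\mu_1+\dots+\mu_k\le\sum_i\min(k,\lambda_i')=\lambda_1+\dots+\lambda_k. \tag{2}$$
So $\mu\unlhd\lambda$. Also $S^\lambda b_\lambda\neq0$, because $e_\lambda b_\lambda=|C_\lambda|e_\lambda$.

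Now decompose $V$ into Specht modules. The set $\{\lambda:Vb_\lambda\ne0\}$ contains the label of every constituent, and each of its elements dominates such a label. It therefore has the same minimal elements as the set of labels. ∎

**Lemma 2.** *A set partition $u\in H$ survives if and only if*

- (a) *no block contains two points of the same colour, and*
- (b) *$m$ is even, or no two blocks have the same colour set.*

*Proof.* If (a) fails, a transposition in $C_\lambda$ fixes $u$. Suppose (a) holds. An element of $C_\lambda$ fixing $u$ maps each block to a block with the same colour set, by the unique colour-preserving bijection. So the stabilizer of $u$ is generated by the colour-preserving swaps of two blocks with equal colour sets. Each swap is a product of $m$ transpositions. Now apply (1). ∎

*Proof of Theorem A.* Let $m$ be odd. By Lemma 2, the colour sets of a surviving set partition form a family of type $\lambda$, and $u_P$ survives for every family $P$ of type $\lambda$. So $Hb_\lambda\ne0$ exactly when $\lambda$ is the type of a family. Lemma 1 gives part 2.

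Let $m$ be even. If $Hb_\lambda\ne0$, then (a) forces $\lambda'_1\le n$. So $\lambda$ has at most $n$ parts, and hence $\lambda\unrhd(m^n)$. For $\lambda=(m^n)$, the rows of $t_\lambda$ form a surviving set partition. Lemma 1 gives part 1. ∎

## 3. Proof of Theorem B

Write $H=\bigoplus_\mu H_\mu$, where $H_\mu$ is the sum of the submodules isomorphic to $S^\mu$.

**Lemma 3.** *We have $M^\lambda b_\lambda=S^\lambda b_\lambda=\mathbb Qe_\lambda$. Hence $f\mapsto e_\lambda f$ is an isomorphism from $\operatorname{Hom}_{\mathbb QG}(S^\lambda,H)$ to $H_\lambda b_\lambda$.*

*Proof.* For a surviving $\lambda$-tabloid, equality holds in (2) for all $k$. So its first $k$ rows contain exactly $\min(k,\lambda_i')$ points of colour $i$, and each row has the same colours as the corresponding row of $t_\lambda$. The tabloid is therefore $\{t_\lambda\}\tau$ for some $\tau\in C_\lambda$, and $b_\lambda$ sends it to $\pm e_\lambda$. As $S^\lambda b_\lambda\ne0$, the first assertion follows.

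The map $f\mapsto e_\lambda f$ thus takes values in $H_\lambda b_\lambda$. It is injective because $e_\lambda$ generates $S^\lambda$. Write $H_\lambda=\bigoplus_k S^\lambda f_k$ for embeddings $f_k$. Then $H_\lambda b_\lambda$ is spanned by the $e_\lambda f_k$, so the map is surjective. ∎

*Proof of Theorem B.* Since $\chi^\lambda$ is minimal, Lemma 1 gives $Hb_\lambda=H_\lambda b_\lambda$. So evaluation at $e_\lambda$ is an isomorphism
$$\operatorname{Hom}_{\mathbb QG}(S^\lambda,H)\cong Hb_\lambda. \tag{3}$$

Choose one $u$ from each $C_\lambda$-orbit of surviving set partitions. The vectors $ub_\lambda$ span $Hb_\lambda$ and have disjoint supports, so they form a basis. Two surviving set partitions lie in the same orbit exactly when they have the same colour sets, counted with multiplicity.

If $m$ is even, then $\lambda=(m^n)$ and every block has colour set $\{1,\dots,m\}$. There is one orbit, so the multiplicity is $1$.

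If $m$ is odd, the basis consists of the $v_P$ with $P$ of type $\lambda$, which gives the multiplicity. By (3), each $v_P$ is the image of $e_\lambda$ under a rational homomorphism. This maps $e_\lambda\mathbb ZG$ onto $v_P\mathbb ZG\subseteq H_{\mathbb Z}$, so $f_P$ exists.

Finally, let $f:S^\lambda_{\mathbb Z}\to H_{\mathbb Z}$ be any homomorphism. By (3), $f=\sum a_Pf_P$ for unique $a_P\in\mathbb Q$. The proof of Lemma 2 shows that $u_P$ has trivial stabilizer in $C_\lambda$, so $u_P$ has coefficient $1$ in $v_P$. Hence $a_P$ is the coefficient of $u_P$ in $e_\lambda f$, which is an integer. ∎

## 4. Closed families

This section is not needed for Theorems A and B. It detects an irreducible component by an extremal eigenvalue of a central element, an idea familiar from Kostant's use of the Casimir operator [K].

Give each permutation module the $G$-invariant inner product for which its permutation basis is orthonormal. Let $T\in\mathbb ZG$ be the sum of all transpositions, which is central. Let $c(\lambda)$ be the sum, over the boxes of $\lambda$, of the column number minus the row number:
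$$c(\lambda)=\sum_j(j-1)\lambda_j'-\sum_j\binom{\lambda_j'}2. \tag{4}$$

The next lemma is classical (see, for example, [DS]). We include its proof.

**Lemma 4.** *$T$ acts on $S^\lambda$ as the scalar $c(\lambda)$. If $\mu\lhd\lambda$, then $c(\lambda)-c(\mu)\ge2$.*

*Proof.* By Lemma 3, $e_\lambda T=\{t_\lambda\}Tb_\lambda$ is a multiple of $e_\lambda$. So $T$ acts on $S^\lambda$ as the scalar
$$\langle e_\lambda T,\{t_\lambda\}\rangle=\sum_{(x\,y)}\langle e_\lambda,\{t_\lambda\}(x\,y)\rangle .$$
A term is $1$ if $x$ and $y$ share a row, and $-1$ if they share a column. Otherwise it is $0$, because the point of smaller colour moves into a row that already contains its colour. The total is (4).

The row numbers of the boxes of $\lambda$ sum to $\sum_{k\ge0}(mn-\lambda_1-\dots-\lambda_k)$. This sum is strictly larger for $\mu\lhd\lambda$. Since conjugation reverses dominance, the sum of the column numbers is strictly smaller for $\mu$. ∎

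Write $B-j+i$ for the result of replacing $j$ by $i$ in $B$. A *defect* of a family $P$ is a triple $(B,i,j)$ with
$$B\in P,\qquad 1\le i<j,\qquad j\in B,\qquad i\notin B,\qquad B-j+i\notin P.$$
Let $\delta(P)$ be the number of defects.

A family is closed if and only if it has no defects. One direction holds because $B-j+i\preceq B$. For the other, let $X\prec Y\in P$ and take the least $k$ with $x_k<y_k$. Then $y_k-1\notin Y$. If there are no defects, lowering $y_k$ by one gives a set $Y'\in P$ with $X\preceq Y'$. Repeating this step reaches $X$.

**Proposition 5.** *Let $m$ be odd and let $P$ be a family of type $\lambda$. Write $v=v_P=\sum_\mu v_\mu$ with $v_\mu\in H_\mu$. Then $v_\mu=0$ unless $\mu\unlhd\lambda$, and*
$$\sum_{\mu\lhd\lambda}\bigl(c(\lambda)-c(\mu)\bigr)\,\|v_\mu\|^2=\delta(P)\,\|v\|^2. \tag{5}$$

*Proof.* The first assertion follows from Lemma 1, since $v_\mu\in H_\mu b_\lambda$. The $H_\mu$ are mutually orthogonal, because orthogonal projection from one to another is a homomorphism. So $\langle vT,v\rangle=\sum_\mu c(\mu)\|v_\mu\|^2$, and it suffices to prove that
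$$\langle vT,v\rangle=\bigl(c(\lambda)-\delta(P)\bigr)\|v\|^2 .$$

Put $u=u_P$. The element $b_\lambda$ is self-adjoint and commutes with $T$. Also $vb_\lambda=|C_\lambda|v$ and $\|v\|^2=|C_\lambda|$. Hence
$$\frac{\langle vT,v\rangle}{\|v\|^2}=\langle vT,u\rangle=\sum_{(x\,y)}\langle v,u(x\,y)\rangle . \tag{6}$$
A term equals $\operatorname{sgn}(\tau)$ if $u(x\,y)=u\tau$ with $\tau\in C_\lambda$. It equals $0$ if $u(x\,y)$ is outside the orbit $uC_\lambda$.

Transpositions within one colour each contribute $-1$, for a total of $-\sum_j\binom{\lambda'_j}{2}$.

For the remaining transpositions, fix a point $y$ of colour $j$ and a colour $i<j$. Let $B$ be the colour set of the block containing $y$. We sum over all points $x$ of colour $i$.

- **Suppose $i\in B$.** The point $x$ in the same block as $y$ gives $u(x\,y)=u$ and contributes $1$. Any other $x$ creates a block with two points of colour $i$ and contributes $0$.

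- **Suppose $i\notin B$.** Let $A$ be the colour set of the block containing $x$. The transposition replaces $A$ and $B$ by the multisets $A-i+j$ and $B-j+i$, and leaves the other blocks alone. Since $B-j+i\ne B$, the result lies in $uC_\lambda$ exactly when $A=B-j+i$. There is one such $x$ if $B-j+i\in P$, and none otherwise. For this $x$ we have $u(x\,y)=u\tau$, where $\tau$ exchanges the other $m-1$ points of the two blocks, colour by colour. As $m-1$ is even, $x$ contributes $1$.

So each of the $\sum_j(j-1)\lambda_j'$ pairs $(y,i)$ contributes $1$, unless $(B,i,j)$ is a defect, in which case it contributes $0$. Each defect comes from exactly one pair. By (4), the sum (6) equals $c(\lambda)-\delta(P)$. ∎

*Proof of Theorem C.* As in §3, $f_P$ exists if and only if some rational homomorphism sends $e_\lambda$ to $v_P$. Since $v_P\in Hb_\lambda$, Lemma 3 shows that this holds if and only if $v_P\in H_\lambda$. The coefficients on the left of (5) are positive, so this is equivalent to $\delta(P)=0$, that is, to $P$ being closed. When $f_P$ exists it is injective, because $v_P\ne0$ and $S^\lambda$ is irreducible. ∎

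The identity also detects constituents that closed families miss.

**Corollary 6.** *Let $m$ be odd. If some family of type $\lambda$ has at most one defect, then $\chi^\lambda$ is a constituent of $\phi^{(m^n)}$.*

*Proof.* By (5) and Lemma 4, $2\|v-v_\lambda\|^2\le\|v\|^2$. So $v_\lambda\neq0$. ∎

For example, the family
$$\{123,124,125,126,134,135,136,145,146,235\}$$
has the single defect $(235,4,5)$, and its type has conjugate $(9,5,5,4,4,3)$. So $\chi^{(6,6,6,5,3,1^4)}$ occurs in $\phi^{(3^{10})}$. No closed family has this type. Such a family would have to consist of $234$ and the first nine sets above, and then $4$ would lie in five members.

The bound in Corollary 6 is sharp. The family $\{123,124,135\}$ has two defects and type $(5,3,1)$, but $\chi^{(5,3,1)}$ does not occur in $\phi^{(3^3)}$ [dBPW, Example 1.6].

## References

[BBP] C. Bessenrodt, C. Bowman and R. Paget, *The classification of multiplicity-free plethysms of Schur functions*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2001.08763.

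[dBPW] M. de Boeck, R. Paget and M. Wildon, *Plethysms of symmetric functions and highest weight representations*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1810.03448.

[DS] P. Diaconis and M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete 57 (1981), 159–179.

[FI] N. Fischer and C. Ikenmeyer, *The computational complexity of plethysm coefficients*, Comput. Complexity 29 (2020); arXiv:2002.00788.

[J] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Mathematics 682, Springer, 1978.

[K] B. Kostant, *Eigenvalues of a Laplacian and commutative Lie subalgebras*, Topology 3 (1965), suppl. 2, 147–159.

[KR] C. Klivans and V. Reiner, *Shifted set families, degree sequences, and plethysm*, Electron. J. Combin. 15 (2008), R14; arXiv:math/0610787.

[PW11] R. Paget and M. Wildon, *Set families and Foulkes modules*, J. Algebraic Combin. 34 (2011), 525–544; arXiv:1007.2946.

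[PW16] R. Paget and M. Wildon, *Minimal and maximal constituents of twisted Foulkes characters*, J. Lond. Math. Soc. 93 (2016), 301–318; arXiv:1409.6879.

[PW19] R. Paget and M. Wildon, *Generalized Foulkes modules and maximal and minimal constituents of plethysms of Schur functions*, Proc. Lond. Math. Soc. 118 (2019); arXiv:1608.04018.
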